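\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

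\title{Hadwiger--Debrunner numbers from quadratic lifts\\ and redundant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HD_d(p,q)$ be the largest piercing number of a finite family of compact convex sets in $\R^d$ in which any $p$ members include $q$ with a common point. For fixed $q>d\ge2$ and $p\to\infty$, we prove that
$$\HD_d(p,q)\ge p^{\frac{d}{50\sqrt{\min\{q-d,\,d\}}}-o(1)}.$$
The best previous exponents were $\frac{q-1}{q-d}$, due to Keller, and $\sqrt{d/2}+O(1)$, due to Bhore, Browne and Zheng. The new exponent exceeds both by an unbounded factor whenever $1\ll q-d\ll d$. For $q-d$ of order $\sqrt d$, it raises the exponent from order $d^{1/2}$ to order $d^{3/4}$. We also deduce that Keller's bound is not tight for any $d\ge3$ and $q\ge d+100$. The construction combines hypergraph containers, a quadratic lift with algebraically independent coefficients, and a degeneration of integer slopes.
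\end{abstract}

\section{Introduction}

By \emph{Helly's theorem} \cite{Helly}, a single point pierces a finite family of convex sets in $\R^d$ as soon as every $d+1$ of them intersect. Hadwiger and Debrunner \cite{HD} asked what remains true under the weaker \emph{$(p,q)$-property}, that any $p$ members include $q$ with a common point. The \emph{$(p,q)$-theorem} of Alon and Kleitman \cite{AK} answers that, for $p\ge q\ge d+1$, the number of piercing points needed is bounded in terms of $d,p,q$. The best such bound for finite families of non-empty compact convex sets is the \emph{Hadwiger--Debrunner number} $\HD_d(p,q)$. We study its growth when $d,q$ are fixed and $p\to\infty$.

The known upper bounds are proved in two steps. First, the fractional piercing number is at most $p^{(q-1)/(q-d)+o(1)}$. Second, a weak $\eps$-net turns a fractional piercing into a piercing set. In this way Keller, Smorodinsky and Tardos \cite{KST} obtained $\HD_d(p,q)\le p^{d(q-1)/(q-d)+o(1)}$, and Rubin's nets \cite{Rubin} lower the factor $d$ to about $d-\frac12$.

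Each step has its own line of lower bounds. For the first, following \cite{KS21,KS26,RN}, Chen, Ge and Shu \cite{CGS} proved $\HD_d(p,q)\ge p^{(d+q-2)/(q-1)-o(1)}$, along with stronger bounds for $q$ close to $d$. Keller \cite{Keller} then reached the exponent $\frac{q-1}{q-d}$, which is the most that a bound on the fractional piercing number can give. For the second, Bhore, Browne and Zheng \cite{BBZ} replaced the polylogarithmic gain of \cite{BMN} for weak $\eps$-nets by a polynomial one. Together, for $d\ge3$, these results give $\HD_d(p,q)\ge p^{e-o(1)}$ with
\begin{equation}\label{eq:old}
e=\max\Big\{\frac{q-1}{q-d},\,\gamma_d\Big\},\qquad
\gamma_d=\frac12\floor{\frac{\sqrt{8d+25}-1}{2}}=\sqrt{d/2}+O(1).
\end{equation}

In this paper we construct a single family that is hard for both steps. For $q\le2d$, its exponent is, up to an absolute constant, the product of the fractional exponent $\frac{q-1}{q-d}$ and a second factor $\sqrt{q-d}$.

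\bigskip
\noindent\textbf{Notation. }We write $[n]=\{1,\dots,n\}$ and $\Gamma_m(n)=\{1\}\times[n]^{m-1}\subseteq\R^m$. Logarithms are natural. For a matrix $A$, let $A_B$ be the submatrix with rows in $B$, and $A_{B,I}$ the submatrix with rows in $B$ and columns in $I$. The piercing number and the fractional piercing number of $\cF$ are $\tau(\cF)$ and $\tau^*(\cF)$.

\bigskip
\noindent\textbf{The lower bound. }Our main result is the following.

\begin{theorem}\label{thm:main}
For any fixed integers $q>d\ge2$,
$$\HD_d(p,q)\ge p^{\frac{d}{50\sqrt{\min\{q-d,\,d\}}}-o(1)}$$
as $p\to\infty$. If $q\le 3d/2$, the same holds with the exponent
$$\Big(1-O\big((q-d)^{-1/4}\big)\Big)\frac{q}{\sqrt{50(q-d)}},$$
where the implied constant is absolute.
\end{theorem}

For $s=q-d\le d$, the ratio between this exponent and \eqref{eq:old} has order $\min\{\sqrt s,\sqrt{d/s}\}$. It is unbounded throughout the range $1\ll s\ll d$, and has order $d^{1/4}$ when $s$ has order $\sqrt d$. Theorem~\ref{thm:main} follows by choosing the parameters in the next statement.

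\begin{theorem}\label{thm:param}
Fix integers $q>d\ge2$ and $b\ge1$, put $D=\binom{b+1}2-1$, and let $c$ be an integer with $1\le c\le d-D-1$. Then $\HD_d(p,q)\ge p^{\Lambda(b,c)-o(1)}$, where
$$\Lambda(b,c)=(b+1)\left(\frac{2(b+6)}{c}+\frac{5(q-d+D)}{q-c}\right)^{-1}.$$
\end{theorem}

Keller \cite{Keller} asked whether her bound is tight. By \cite{BBZ}, it is not once $q-d$ exceeds about $\sqrt{2d}$. Theorem~\ref{thm:param} makes this threshold independent of the dimension.

\begin{cor}\label{cor:100}
For all $d\ge3$ and $q\ge d+100$, there is $\eta>0$ such that $\HD_d(p,q)\ge p^{\frac{q-1}{q-d}+\eta}$ for all sufficiently large $p$.
\end{cor}

\bigskip
\noindent\textbf{The construction. }We split $\R^d$ into a \emph{base} of dimension $D$ and a \emph{fiber} of dimension $m=d-D$. Our sets are pieces of thin slabs around hyperplanes $a_i\cdot y=f_i(Z)$, where $Z$ lies in the base and $y$ in the fiber. We call $a_i$ the \emph{slope} and $f_i(Z)$ the \emph{offset}.

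The base consists of symmetric $b\times b$ matrices. Over each matrix $tt\T$ with $t$ in an integer grid, the offsets lie in a small two-dimensional arithmetic progression. This forces many concurrences in the fiber and gives the $(p,q)$-property. Over a matrix of high rank, a transcendence argument shows that the offsets rarely agree, so a point there meets few slabs. A point over a matrix of low rank may meet many slabs, but a set can avoid it by omitting a few of the matrices $tt\T$ from its convex hull. These two facts give the large piercing number.

Integer slopes of bounded size have large subsets of low rank, on which the fiber produces too few concurrences. We therefore take long integer vectors and compress them into $\R^m$ using powers of a small parameter. In the limit, each subfamily retains its own first $m$ independent coordinates.

The container argument in the fiber adapts that of Chen, Ge and Shu \cite[Section 2]{CGS}, and the use of containers in such problems goes back to Balogh and Solymosi \cite{BS}. Thin slabs were used by Keller \cite{Keller}. The quadratic lift, and the idea of charging a piercing point to the grid points in the column space of its matrix, are taken from Bhore, Browne and Zheng \cite{BBZ}. The offsets of Section~\ref{sec:base} and the slopes of Section~\ref{sec:family} are what allow these methods to act on the same family.

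\section{Redundant Equations via Containers}\label{sec:fiber}

In this section we show that, in a system of linear equations with random slopes and arbitrary small right-hand sides, every large subsystem contains a solvable part with many redundant equations. We prove a supersaturation estimate in Section~\ref{sec:supersat}, and combine it with the container method \cite{BMS,ST} in Section~\ref{sec:containers}. Two standard facts are used throughout the paper.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item A linear subspace of $\R^m$ of dimension $j\ge1$ contains at most $n^{j-1}$ points of $\Gamma_m(n)$.
\item If $X$ is a sum of independent indicator variables with mean $\mu$, then $\Pr(X\ge x)\le e^{-x}$ for every positive $x\ge8\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the subspace meets $\Gamma_m(n)$, then the first coordinate does not vanish on it. Hence it projects injectively onto some $j$ coordinates including the first, which gives (a). For (b), put $\ell=\ceil x$. Then $\Pr(X\ge\ell)\le\mu^\ell/\ell!\le(e\mu/\ell)^\ell\le e^{-\ell}$.
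\end{proof}

\subsection{The hypergraph of coincidences}\label{sec:supersat}

Fix integers $q>m\ge2$ and $1\le c\le m-1$. All constants in this section depend only on these. Put
$$\sigma=q-m,\qquad k=m+1-c,$$
so that $2\le k\le m$ and $q-c=k+\sigma-1$. Let $n$ be large, let $G=[R_1]\times[R_2]$ have size $r=R_1R_2\le n^c$, and set
$$V=\Gamma_m(n)\times G,\qquad Q=n^2r^{\sigma/(q-c)}.$$
Note that $n^2\le Q\le rn^k$.

We regard $(a,g)\in V$ as the equation $a_1y_1+\dots+a_my_m=g$ in unknowns $y_1,\dots,y_m\in\R^2$. The \emph{rank} of a list $E$ of equations is the rank of its slopes $a$, and its \emph{redundancy} is $\red E=|E|-\rank E$. Adding an equation increases the redundancy by $0$ or $1$. We call $E$ a \emph{coincidence} if it has a common solution and $\red E\ge\sigma$. Let $\cH$ be the $q$-uniform hypergraph on $V$ whose edges are the $q$-sets containing a coincidence.

We look for solutions in the grid
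$$Y=\big([mnR_1]\times[mnR_2]\big)\times(-G)^{m-1},\qquad |Y|=m^2n^2r^m.$$

\begin{lemma}\label{lem:solutions}
Each equation in $V$ has exactly $r^{m-1}$ solutions in $Y$. A set of equations of rank $\rho\ge1$ has at most $r^{m-\rho}$ common solutions in $Y$.
\end{lemma}

\begin{proof}
For any $y_2,\dots,y_m\in-G$, the vector $y_1=g-\sum_{l\ge2}a_ly_l$ lies in $[mnR_1]\times[mnR_2]$. This proves the first claim. For the second, the first column of the slope matrix is non-zero, so it belongs to a set of $\rho$ independent columns. The other $m-\rho$ unknowns take $r$ values each, and they determine the solution.
\end{proof}

\begin{lemma}\label{lem:supersat}
There are constants $C_0,C_1$ such that, for every $J\subseteq V$ with $|J|\ge C_1rn^k$, there is a random edge $R$ of $\cH[J]$ satisfying
$$\Pr(U\subseteq R)\le\frac1{|J|}\Big(\frac{C_0Q}{|J|}\Big)^{|U|-1}$$
for every $U\subseteq J$ with $2\le|U|\le q$.
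\end{lemma}

\begin{proof}
Take $C_1=4m^2q2^q$. For $y\in Y$, let $J_y$ be the set of equations of $J$ solved by $y$. Put
$$L=\frac{|J|}{2m^2n^2r}\ge2q2^qn^{k-2},\qquad Y'=\{y\in Y:|J_y|\ge L\}.$$
By Lemma~\ref{lem:solutions}, $\sum_{y\in Y}|J_y|=|J|r^{m-1}=2L|Y|$. Hence
$$W:=\sum_{y\in Y'}|J_y|\ge\tfrac12|J|r^{m-1}.$$
Choose $y\in Y'$ with probability $|J_y|/W$, and then choose $e_1,\dots,e_q\in J_y$ uniformly and independently.

Distinct members of $J_y$ have distinct slopes. By Lemma~\ref{lem:basic}(a), the slope of a given $e_i$ lies in the span of the slopes of $k-1$ given others with probability at most $n^{k-2}/L$. There are at most $q2^q$ such events. So, with probability at least $\frac12$, every $k$ of the $q$ slopes are linearly independent. We condition on this event. Since $k\ge2$, the $e_i$ are then distinct.

As $\red\{e_1,\dots,e_q\}\ge q-m=\sigma$, there is a least $\ell$ such that $E=\{e_1,\dots,e_\ell\}$ has redundancy $\sigma$. The set $E$ is a coincidence. Let $R$ be the union of $E$ with a uniformly random $(q-\ell)$-subset of $J\setminus E$. Then $R$ is an edge of $\cH[J]$.

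Consider a set $U'\subseteq J$ of size $i\ge1$ and rank $\rho$, with $\Pr(U'\subseteq E)>0$. Then $\red U'\le\sigma$ and $\rho\ge\min\{i,k\}$, so
\begin{equation}\label{eq:red}
i-\rho\le\min\big\{\sigma,\max\{0,i-k\}\big\}\le\frac{\sigma(i-1)}{k+\sigma-1}=\frac{\sigma(i-1)}{q-c}.
\end{equation}
The second inequality is clear for $i\le k$ and for $i\ge k+\sigma$, and both of its sides are linear in $i$ in between. The conditioning at most doubles probabilities, so Lemma~\ref{lem:solutions} and \eqref{eq:red} give
\begin{align*}
\Pr(U'\subseteq E)
&\le2\sum_{y\in Y':\,U'\subseteq J_y}\frac{|J_y|}{W}\Big(\frac q{|J_y|}\Big)^i
\le\frac{2q^ir^{m-\rho}}{WL^{i-1}}\\
&\le\frac{4q^i(2m^2n^2)^{i-1}r^{i-\rho}}{|J|^i}
\le\frac{4q^i(2m^2Q)^{i-1}}{|J|^i}.
\end{align*}
Now let $|U|=j\in[2,q]$. Given $E$ with $U\cap E=U'$, the set $U\setminus U'$ lies in $R$ with probability at most $(q/|J|)^{j-|U'|}$. Summing over all $U'\subseteq U$, including the empty set, we get
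$$\Pr(U\subseteq R)\le\frac{2^j\cdot4q^j(2m^2Q)^{j-1}}{|J|^j}.$$
Since $j\ge2$, the lemma holds with $C_0=32q^2m^2$.
\end{proof}

\subsection{Containers and random slopes}\label{sec:containers}

We use Theorem~D of Campos and Samotij, in the strengthened form stated after it in \cite{CS}.

\begin{theorem}[Campos--Samotij \cite{CS}]\label{thm:CS}
Let $\cG$ be a $q$-uniform hypergraph on a finite set $J$, and let $0<\theta\le1/(8q^2)$. There is a family of subsets of $J$, called containers and indexed by subsets of $J$ of size at most $8q^2\theta|J|$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every independent set of $\cG$ lies in a container.
\item For no container $C$ is there a random edge $R$ of $\cG[C]$ such that $\Pr(U\subseteq R)<\theta^{|U|-1}/|C|$ for all $U$ with $2\le|U|\le q$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:containers}
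There are a constant $C_2$ and a family $\cC$ of subsets of $V$, each of size less than $C_2rn^k$, such that every independent set of $\cH$ lies in a member of $\cC$ and $\log|\cC|=O(Q\log^2n)$.
\end{lemma}

\begin{proof}
Let $C_2=\max\{2C_1,32q^2C_0\}$, and suppose $|J|\ge C_2rn^k$. Since $Q\le rn^k$, we may apply Theorem~\ref{thm:CS} to $\cH[J]$ with $\theta=4C_0Q/|J|$. This gives at most $(|V|+1)^{32q^2C_0Q}$ containers. Each container $C$ has size less than $|J|/2$. Otherwise $|C|\ge C_1rn^k$ and $C_0Q/|C|<\theta$, so Lemma~\ref{lem:supersat} applied to $C$ contradicts (ii).

Start with $\{V\}$, and in each round replace every set of size at least $C_2rn^k$ by its containers. As $|V|\le n^{2m}$, there are $O(\log n)$ rounds, and each multiplies the number of sets by at most $\exp(O(Q\log n))$.
\end{proof}

\begin{theorem}\label{thm:fiber}
Let $n$ be sufficiently large and $Nr\le n^c$. Fix any $g_1,\dots,g_N\in G$, and choose $a_1,\dots,a_N\in\Gamma_m(n)$ uniformly and independently. With probability at least $1-e^{-n^2}$, every $B\subseteq[N]$ with $|B|\ge Q\log^3n$ has a subset $B_0$ such that $((a_i,g_i))_{i\in B_0}$ is a coincidence.
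\end{theorem}

\begin{proof}
For $C\in\cC$, let $X_C$ be the number of $i$ with $(a_i,g_i)\in C$. Its mean is at most
$$N|C|/n^{m-1}\le C_2Nrn^{2-c}\le C_2Q.$$
By Lemma~\ref{lem:basic}(b), the probability that some $X_C$ is at least $Q\log^3n$ is at most $|\cC|\exp(-Q\log^3n)\le e^{-n^2}$. If $B$ has no subset as required, then $\{(a_i,g_i):i\in B\}$ is independent in $\cH$. It therefore lies in some $C\in\cC$, and $|B|\le X_C$.
\end{proof}

\section{Affine Functions on a Quadratic Lift}\label{sec:base}

In this section we construct the base and the offsets. Fix $b\ge1$, and let $\cZ$ be the affine space of real symmetric $b\times b$ matrices $Z$ with $Z_{11}=1$. Its dimension is $D=\binom{b+1}2-1$. For a large integer $h$, let $\Theta=\Gamma_b(h)$. For $S\subseteq\Theta$, put
$$K_S=\conv\{tt\T:t\in S\}\subseteq\cZ.$$
For $Z\in\cZ$, let $\Theta(Z)$ be the set of points of $\Theta$ in the column space of $Z$. The following observation underlies the replacement argument of \cite{BBZ}.

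\begin{lemma}\label{lem:face}
If $Z\in\cZ$ has rank $j$, then $|\Theta(Z)|\le h^{j-1}$. If $Z\in K_S$, then $S\cap\Theta(Z)\ne\emptyset$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:basic}(a). Write $Z=\sum_{t\in S}\lambda_ttt\T$ as a convex combination. If $Zx=0$, then $\sum_t\lambda_t(t\cdot x)^2=0$. So every $t$ with $\lambda_t>0$ lies in $(\ker Z)^\perp$, which is the column space of $Z$.
\end{proof}

Fix $\xi\in\R^b$ whose coordinates are algebraically independent over $\Q$. For $u=(u_{\alpha\beta})_{\alpha\le\beta}\in[h]^{D+1}$ and $v\in[h]^b$, define an affine function on $\cZ$ by
$$f_{u,v}(Z)=\sum_{\alpha\le\beta}u_{\alpha\beta}Z_{\alpha\beta}+v\T Z\xi.$$
Put $G=[b^2h^3]\times[bh^2]$, so that $r=|G|=b^3h^5$. The next lemma shows that these functions take $O(h^5)$ values at each lifted grid point, but at least $h^{b+1}$ values at each invertible matrix.

\begin{lemma}\label{lem:offsets}
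\begin{enumerate}[(a)]
\item For all $u,v$ and $t\in\Theta$, there is $g_{u,v}(t)=(g',g'')\in G$ such that $f_{u,v}(tt\T)=g'+(\xi\cdot t)g''$.
\item Let $Z\in\cZ$ have rank $j$, and let $x\in\R$. For uniformly random $u,v$,
$$\Pr\big(f_{u,v}(Z)=x\big)\le h^{-(j+1)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $g'=\sum_{\alpha\le\beta}u_{\alpha\beta}t_\alpha t_\beta$ and $g''=v\cdot t$.

For (b), put $w=Z\xi$, and let $\rho$ be the dimension of the $\Q$-span of the entries of $Z$ and $w$. This span contains $Z_{11}=1$. Hence the field $\mathbb F$ generated by these entries has transcendence degree at most $\rho-1$ over $\Q$. The system $Z\xi=w$ has coefficients in $\mathbb F$ and rank $j$, so some $j$ coordinates of $\xi$ lie in the field generated over $\mathbb F$ by the other $b-j$. Thus $\mathbb F(\xi_1,\dots,\xi_b)$ has transcendence degree at most $(\rho-1)+(b-j)$. By the choice of $\xi$, this degree is at least $b$, and so $\rho\ge j+1$.

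Now $f_{u,v}(Z)$ is a linear combination of the numbers $Z_{\alpha\beta}$ $(\alpha\le\beta)$ and $w_\alpha$, with independent uniform coefficients in $[h]$. Select $\rho$ of these numbers that are linearly independent over $\Q$, and condition on the coefficients of the others. At most one of the remaining $h^\rho$ choices gives the value $x$.
\end{proof}

\section{The Convex Family}\label{sec:family}

In this section we prove Theorem~\ref{thm:param}. We sample the slopes and offsets in Section~\ref{sec:sampling}, realize them by polytopes in Section~\ref{sec:limit}, and verify the $(p,q)$-property and the piercing bound in Section~\ref{sec:verify}.

Fix $d,q,b,c$ as in the theorem, let $h\to\infty$, and keep the notation of Section~\ref{sec:base}. Set
$$m=d-D,\qquad \sigma=q-m,\qquad M=m^2+m,\qquad N=h^{b+1},\qquad n=\ceil{(Nr)^{1/c}}.$$
Then $1\le c\le m-1$, so Section~\ref{sec:fiber} applies, with
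\begin{equation}\label{eq:Q}
Q=n^2r^{\sigma/(q-c)}=O(h^\kappa),\qquad
\kappa=\frac{2(b+6)}c+\frac{5(q-d+D)}{q-c}.
\end{equation}
Put $p_0=\ceil{Q\log^3n}$.

\subsection{Sampling}\label{sec:sampling}

Choose $(a_i,u_i,v_i)$, $i\in[N]$, uniformly and independently from $\Omega=\Gamma_M(n)\times[h]^{D+1}\times[h]^b$. Write $f_i=f_{u_i,v_i}$ and $g_i=g_{u_i,v_i}$. Let $A$ be the $N\times M$ matrix with rows $a_i$, and let $a_{i,I}$ be the restriction of $a_i$ to the coordinates in $I$.

\begin{lemma}\label{lem:sample}
With probability tending to $1$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any $m$ rows of $A$ are linearly independent.
\item For every $t\in\Theta$, every $m$-set $I\subseteq[M]$ containing $1$, and every $B\subseteq[N]$ with $|B|\ge p_0$, there is $B_0\subseteq B$ such that $((a_{i,I},g_i(t)))_{i\in B_0}$ is a coincidence.
\item For all $Z\in\cZ$ and $x\in\R^M$,
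$$|\{i\in[N]:a_i\cdot x=f_i(Z)\}|\le9h^{b-\rank Z}\log^2h.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), a given row lies in the span of $m-1$ given other rows with probability at most $n^{m-2}/n^{M-1}=n^{-m^2-1}$. There are at most $N^m\le n^{m^2}$ such events, so (i) fails with probability at most $1/n$.

For (ii), condition on all the $u_i,v_i$. For fixed $t$ and $I$, the vectors $a_{i,I}$ are independent and uniform in $\Gamma_m(n)$. By Theorem~\ref{thm:fiber}, (ii) fails with probability at most $2^M|\Theta|e^{-n^2}=o(1)$.

For (iii), each $(a,u,v)\in\Omega$ defines a hyperplane $a\cdot x=f_{u,v}(Z)$ in $\cZ\times\R^M$. Let $\Omega(Z,x)$ be the set of elements of $\Omega$ whose hyperplane passes through $(Z,x)$. The intersection of these hyperplanes is a flat cut out by at most $D+M$ of them, and $\Omega(Z,x)$ consists exactly of the elements whose hyperplane contains this flat. Hence there are at most $(|\Omega|+1)^{D+M}=h^{O(1)}$ distinct sets $\Omega(Z,x)$.

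By Lemma~\ref{lem:basic}(b) and a union bound, with probability $1-o(1)$ each of these sets receives at most $8N|\Omega(Z,x)|/|\Omega|+\log^2h$ samples. Lemma~\ref{lem:offsets}(b), applied for each fixed $a$, gives $N|\Omega(Z,x)|/|\Omega|\le h^{b-\rank Z}$. Since $\rank Z\le b$, (iii) follows.
\end{proof}

From now on we fix a large $h$ and a sample satisfying (i)--(iii).

\subsection{Degenerating the slopes}\label{sec:limit}

A column of a matrix is a \emph{pivot} if it is not in the span of the preceding columns. For non-empty $B\subseteq[N]$, the matrix $A_B$ has at least $\min\{|B|,m\}$ pivots, by Lemma~\ref{lem:sample}(i). Let $I(B)$ index the first $\min\{|B|,m\}$ of them, and let $W_B\subseteq\R^B$ be their span. The first column of $A$ consists of ones, so $1\in I(B)$.

For $\eps>0$, let $P_\eps$ be the $M\times m$ matrix whose $l$-th row is $\eps^l\nu_l$, where $\nu_l=(1,l,\dots,l^{m-1})$. The slopes of our slabs will be the rows of $AP_\eps$. Let $W_B(\eps)$ be the column space of $A_BP_\eps$.

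\begin{lemma}\label{lem:limit}
For every non-empty $B\subseteq[N]$, the space $W_B(\eps)$ has a basis that converges to a basis of $W_B$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $\rho=\min\{|B|,m\}$. Let $w_1,\dots,w_{\rho'}$ be all the pivot columns of $A_B$, in positions $l_1<\dots<l_{\rho'}$, so that $\rho'\ge\rho$. Express every column of $A_B$ in terms of the pivots. The coefficient of $w_j$ is $0$ in each column before $l_j$, and is $1$ in column $l_j$. Hence, for all $y\in\R^m$,
$$A_BP_\eps y=\sum_{j=1}^{\rho'}\eps^{l_j}\big(\nu'_j(\eps)\cdot y\big)w_j,\qquad\text{where }\nu'_j(\eps)=\nu_{l_j}+O(\eps).$$
The Vandermonde vectors $\nu_{l_1},\dots,\nu_{l_\rho}$ are independent. So, for small $\eps$, there are bounded vectors $y_1(\eps),\dots,y_\rho(\eps)$ such that, for $i,j\le\rho$, the product $\nu_j'(\eps)\cdot y_i(\eps)$ is $1$ if $i=j$ and $0$ otherwise. Then
$$A_BP_\eps\big(\eps^{-l_i}y_i(\eps)\big)=w_i+\sum_{j>\rho}O(\eps^{l_j-l_i})w_j\longrightarrow w_i\qquad(i\le\rho).$$
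These $\rho$ vectors are independent for small $\eps$. They form a basis of $W_B(\eps)$, because $A_BP_\eps$ has $|B|$ rows and $m$ columns.
\end{proof}

Let $\cS=\{S\subseteq\Theta:|\Theta\setminus S|<|\Theta|/q\}$. Identify $\cZ\times\R^m$ with $\R^d$. For $(i,S)\in[N]\times\cS$, define the polytope
$$F_{i,S}=\big\{(Z,y)\in K_S\times[-T,T]^m:\ |a_iP_\eps y-f_i(Z)|\le\delta\big\}.$$
The next lemma chooses $\delta,\eps,T$ and describes all intersections of these polytopes. Write $f_B(Z)=(f_i(Z))_{i\in B}$.

\begin{lemma}\label{lem:nerve}
There are $\delta,\eps,T>0$ such that the following holds for every non-empty $\cG\subseteq[N]\times\cS$. Let $B$ be the set of indices $i$ occurring in $\cG$, and let $K=\bigcap_{(i,S)\in\cG}K_S$. Then
$$\bigcap_{(i,S)\in\cG}F_{i,S}\ne\emptyset\quad\Longleftrightarrow\quad f_B(Z)\in W_B\text{ for some }Z\in K.$$
\end{lemma}

\begin{proof}
Both sides are false if $K=\emptyset$. Otherwise let $\Delta_\cG$ and $\Delta_\cG(\eps)$ be the distances, in the maximum norm, from the compact set $f_B(K)$ to $W_B$ and to $W_B(\eps)$, respectively. These distances are attained, and Lemma~\ref{lem:limit} gives $\Delta_\cG(\eps)\to\Delta_\cG$.

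There are finitely many $\cG$. Choose $\delta>0$ smaller than every non-zero $\Delta_\cG$. Then choose $\eps$ so small that, for every $\cG$, we have $\Delta_\cG(\eps)\le\delta$ exactly when $\Delta_\cG=0$. This is the required equivalence with $\R^m$ in place of $[-T,T]^m$. Finally, select a point in each non-empty intersection, and take $T$ large enough to retain all the selected points.
\end{proof}

Fix such $\delta,\eps,T$, and let $\cF=\{F_{i,S}:i\in[N],\,S\in\cS\}$. Since $W_{\{i\}}=\R$, all members of $\cF$ are non-empty.

\subsection{The intersection property and the piercing number}\label{sec:verify}

\begin{lemma}\label{lem:pq}
The family $\cF$ has the $(2qp_0,q)$-property.
\end{lemma}

\begin{proof}
Take $2qp_0$ distinct pairs $(i,S)$. Suppose first that $q$ of them have the same index $i$. Their sets $S$ share a point $t$, by the definition of $\cS$. Since $W_{\{i\}}=\R$, Lemma~\ref{lem:nerve} with $Z=tt\T$ shows that the $q$ polytopes intersect.

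Otherwise, at least $2p_0$ of the pairs have distinct indices. Denote them by $(i,S_i)$. Each $S_i$ contains more than half of $\Theta$, so there are $t\in\Theta$ and a set $B$ of at least $p_0\ge m$ of these indices with $t\in S_i$ for all $i\in B$. Put $I=I(B)$, and let $B_0\subseteq B$ be given by Lemma~\ref{lem:sample}(ii).

Since $A_{B,I}$ has rank $m$, we can add $m-\rank A_{B_0,I}$ indices of $B$ to $B_0$, each increasing the rank. The resulting set $B_1$ satisfies
$$\rank A_{B_1,I}=m,\qquad |B_1|=|B_0|-\rank A_{B_0,I}+m\ge\sigma+m=q.$$
A solvable system stays solvable when we add an equation whose slope is outside the span of the previous slopes. Thus there are $y',y''\in\R^m$ with $(a_{i,I}\cdot y',\,a_{i,I}\cdot y'')=g_i(t)$ for all $i\in B_1$. By Lemma~\ref{lem:offsets}(a),
\begin{equation}\label{eq:concurrent}
f_{B_1}(tt\T)=A_{B_1,I}\big(y'+(\xi\cdot t)y''\big).
\end{equation}

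In $A_B$, every column before $\max I$ that is not in $I$ is a combination of preceding columns in $I$. This remains true in $A_{B_1}$, where the columns in $I$ are still independent. Hence $I(B_1)=I$, and \eqref{eq:concurrent} says that $f_{B_1}(tt\T)\in W_{B_1}$. By Lemma~\ref{lem:nerve}, the polytopes $F_{i,S_i}$, $i\in B_1$, have a common point.
\end{proof}

\begin{lemma}\label{lem:tau}
We have $\tau(\cF)\ge h^{b+1}/(9q\log^2h)$.
\end{lemma}

\begin{proof}
Let $X$ be a smallest piercing set. For $z\in X$, apply Lemma~\ref{lem:nerve} to the collection of all pairs $(i,S)$ with $z\in F_{i,S}$, and let $B_z$ be its set of indices. We obtain $Z_z\in\cZ$ such that $f_{B_z}(Z_z)\in W_{B_z}$, and such that $Z_z\in K_S$ whenever $z\in F_{i,S}$.

The space $W_{B_z}$ lies in the column space of $A_{B_z}$, so some $x\in\R^M$ satisfies $a_i\cdot x=f_i(Z_z)$ for all $i\in B_z$. With $j=\rank Z_z$, Lemmas~\ref{lem:sample}(iii) and~\ref{lem:face} give
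\begin{equation}\label{eq:charge}
|B_z|\cdot|\Theta(Z_z)|\le9h^{b-j}\log^2h\cdot h^{j-1}=9|\Theta|\log^2h.
\end{equation}

For $i\in[N]$, let $\Theta_i$ be the union of the sets $\Theta(Z_z)$ over all $z\in X$ with $i\in B_z$. We claim that $|\Theta_i|\ge|\Theta|/q$. If not, then $S=\Theta\setminus\Theta_i$ belongs to $\cS$, and some $z\in X$ lies in $F_{i,S}$. Then $i\in B_z$ and $Z_z\in K_S$. By Lemma~\ref{lem:face}, $S$ meets $\Theta(Z_z)\subseteq\Theta_i$, a contradiction. Summing over $i$ and using \eqref{eq:charge}, we conclude that
$$\frac{N|\Theta|}q\le\sum_{i=1}^N|\Theta_i|\le\sum_{z\in X}|B_z|\cdot|\Theta(Z_z)|\le9|X||\Theta|\log^2h.$$
As $N=h^{b+1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Given a large $p$, take $h=\floor{(p/\log^4p)^{1/\kappa}}$. By \eqref{eq:Q}, $2qp_0=O(h^\kappa\log^3h)=o(p)$. Hence $\cF$ has the $(p,q)$-property by Lemma~\ref{lem:pq}, and Lemma~\ref{lem:tau} gives
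$$\tau(\cF)\ge p^{(b+1)/\kappa-o(1)}=p^{\Lambda(b,c)-o(1)}.$$
If $\Lambda(b,c)>1$, then $\cF$ has at least $p$ members and witnesses the bound. If $\Lambda(b,c)\le1$, the theorem follows from the trivial bound $\HD_d(p,q)\ge p-q+1$.
\end{proof}

\section{Quantitative Bounds}\label{sec:quant}

In this section we choose the parameters in Theorem~\ref{thm:param}. Write $s=q-d$. Since $b+6\le\frac72(b+1)$ for $b\ge1$, we have
\begin{equation}\label{eq:inverse}
\frac1{\Lambda(b,c)}\le\frac7c+\frac5{b+1}\cdot\frac{s+D}{q-c}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\le50$, the first claim follows from $\HD_d(p,q)\ge p-q+1$. Let $d>50$ and $\mu=\min\{s,d\}$, and take $b=\floor{\sqrt\mu}$ and $c=\ceil{d/4}$. Then $D\le\mu$, $D+1\le(d+\sqrt d)/2\le2d/3$ and $c\le d/3$. In particular, $c\le d-D-1$.

If $s\le d$, then $\frac{s+D}{q-c}\le\frac{2\mu}{2d/3}=\frac{3\mu}d$. If $s>d$, then $\frac{s+D}{q-c}\le1=\frac\mu d$. In both cases \eqref{eq:inverse} gives
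$$\frac1{\Lambda(b,c)}\le\frac{28}d+\frac{15\sqrt\mu}d\le\frac{50\sqrt\mu}d.$$

For the second claim, we have $s\le d/2$, and we may assume that $s$ exceeds a large absolute constant. Take $b=\floor{\sqrt{2s}}$ and $c=\ceil{qs^{-1/4}}$. Then $D=s+O(\sqrt s)$ and $c\le d-D-1$. By \eqref{eq:inverse},
$$\frac1{\Lambda(b,c)}\le\frac{7s^{1/4}}q+\frac5{\sqrt{2s}}\cdot\frac{2s+O(\sqrt s)}{q\big(1-O(s^{-1/4})\big)}=\big(1+O(s^{-1/4})\big)\frac{\sqrt{50s}}q,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:100}]
Suppose first that $d\ge2s$, so that $d\ge200$. Take $b=12$, which gives $D=77$, and $c=\ceil{q/6}\le d/4+1\le d-78$. Since $q-c\ge\frac56(q-1)$ and $s\ge100$,
\begin{equation}\label{eq:b12}
\Lambda(12,c)=13\Big(\frac{36}c+\frac{5(s+77)}{q-c}\Big)^{-1}\ge\frac{13(q-1)}{6s+678}>\frac{q-1}s.
\end{equation}
If $d<2s$, we use the bound $\HD_d(p,q)=\Omega_d((p/q)^{\gamma_d})$ of \cite{BBZ}, valid for $d\ge3$. For $d\ge18$, we have $\frac{q-1}s<3\le\gamma_d$. For $3\le d\le17$, we have $\frac{q-1}s\le1.16<\frac32\le\gamma_d$.
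\end{proof}

Since $\gamma_d<\sqrt d$, Theorem~\ref{thm:main} and \eqref{eq:b12} together improve strictly on \eqref{eq:old} whenever $100\le q-d\le d/2500$. By the second part of Theorem~\ref{thm:main}, this range extends to $100\le q-d\le d/25$ for large $d$.

\section{Concluding Remarks}

We first make precise the sense in which our family is hard for both steps of the Alon--Kleitman argument.

\begin{prop}
The family $\cF$ satisfies $h^{2-o(1)}\le\tau^*(\cF)\le2b^3h^5$ and $\tau(\cF)=h^{b+1-o(1)}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:nerve} and~\ref{lem:sample}(iii), a point lies in at most $9h^{b-1}\log^2h$ of the $h^{b+1}$ sets $F_{i,\Theta}$. This gives the lower bound on $\tau^*$. For $t\in\Theta$ and $g\in G$, the sets $F_{i,S}$ with $t\in S$ and $g_i(t)=g$ have a common point, because every $W_B$ contains the constant vectors. Placing weight $2/|\Theta|$ on one such point for each pair $(t,g)$ gives $\tau^*\le2|G|$. Finally, any $q$ sets with the same index $i$ intersect, so $\tau\le N$ by Helly's theorem. The lower bound on $\tau$ is Lemma~\ref{lem:tau}.
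\end{proof}

For large $s=q-d\le d/2$, the parameters in the second part of Theorem~\ref{thm:main} make $\kappa$ of order $s/d$. Hence the exponent of $\tau^*(\cF)$ as a power of $p$ has order $d/s$, within a constant factor of the largest possible. At the same time, the exponent of $\tau(\cF)$ as a power of $\tau^*(\cF)$ has order $\sqrt s$.

We do not determine the true exponent of $\HD_d(p,q)$. For $s\le d$, it lies between constant multiples of $d/\sqrt s$ and $d^2/s$. Our bounds do not improve \eqref{eq:old} in small dimensions, for $q=d+1$, or for $q\ge2d$. The square root in Theorem~\ref{thm:main} comes from the base, which uses about $b^2/2$ dimensions to gain a factor of order $b$ in the exponent. For $q\ge2d$ the fractional piercing number is at most $p^{2+o(1)}$, so an exponent of order larger than $\sqrt d$ in that range would give the same improvement for weak $\eps$-nets. It remains open whether $d/\sqrt{\min\{q-d,d\}}$ is the correct order of the exponent for all $q>d$.

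\end{document}
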